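\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\HH}{\mathbb H}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\oW}{\overline W}
\newcommand{\Cp}{{\rm Cap}}

\begin{document}

\title[First eigenvalue and inradius]{The optimal inradius bound for the first eigenvalue on negatively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osserman proved in 1977 that the first Dirichlet eigenvalue of a simply connected surface with curvature at most $-1$ and inradius $\rho$ exceeds $1/4$ by at least a quantity of order $e^{-2\rho}$. We show that the optimal order is $e^{-\rho}$. For domains in the hyperbolic plane we also obtain the exact asymptotics: the infimum of the eigenvalue is $\frac14+(\frac{4\theta}{\pi}+o(1))e^{-\rho}$ as $\rho\to\infty$, where $\theta$ is a covering constant for horodiscs and $0.405<\frac{4\theta}{\pi}<0.447$. In $n$-dimensional hyperbolic space, the corresponding optimal order for $\rho$-dense obstacles is $e^{-(n-1)\rho}$.
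\end{abstract}

\maketitle

\section{Introduction and main results}

This paper determines how close the first eigenvalue of a negatively curved surface with given inradius can come to McKean's bound. For a Riemannian manifold $(M,g)$ without boundary, not necessarily complete, let
$$\lambda_1(M)=\inf_{u\in C_c^\infty(M)\setminus\{0\}}\frac{\int_M|\nabla u|_g^2\dd v_g}{\int_M u^2\dd v_g}.$$
The \emph{inradius} of $M$ is the supremum over $p\in M$ of the infimum of the lengths of paths that start at $p$ and leave every compact set. For a domain in a complete manifold, these quantities are the bottom of the Dirichlet spectrum and the supremum of the distance to the complement.

In the Euclidean plane, a simply connected domain with inradius $\rho$ satisfies $\lambda_1\geq a\rho^{-2}$ with a universal constant $a>0$, by theorems of Makai \cite{Makai} and Hayman \cite{Hayman}. Extensions and improvements are due to Osserman \cite{Osserman}, Taylor \cite{Taylor}, Croke \cite{Croke}, Ancona \cite{Ancona}, and Ba\~nuelos and Carroll \cite{BC}. Here scaling dictates the dependence on $\rho$, and only the constant is in question.

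In negative curvature the dependence on $\rho$ is itself a problem. McKean \cite{McKean} proved that $\lambda_1\geq\frac14$ on complete simply connected surfaces with curvature $K\leq-1$. For simply connected domains with $K\leq -1$ and inradius $\rho$, Osserman \cite{Osserman} improved this to
\begin{equation}\label{oss}
\lambda_1\geq\frac14\coth^2\rho=\frac14+(1+o(1))e^{-2\rho}\qquad(\rho\to\infty).
\end{equation}
In the other direction, a disc of radius $\rho$ in the hyperbolic plane $\HH^2$ has
\begin{equation}\label{disc}
\lambda_1=\frac14+\frac{\pi^2}{\rho^2}+O(\rho^{-3}),
\end{equation}
see Savo \cite{Savo}. To our knowledge, it has remained open where the optimal lower bound lies between \eqref{oss} and \eqref{disc}, even for domains in $\HH^2$. Our first result halves the exponent in \eqref{oss}.

\begin{theorem}\label{T1}
There is a universal constant $c>0$ with the following property. Let $(M,g)$ be a connected smooth surface whose fundamental group is trivial or infinite cyclic. If $K\leq-\kappa^2$ for some $\kappa>0$ and $M$ has inradius at most $\rho<\infty$, then
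$$\lambda_1(M)\geq\frac{\kappa^2}{4}+c\,\kappa^2e^{-\kappa\rho}.$$
\end{theorem}

This order is optimal, and in constant curvature we can identify the limiting constant. Put
$$\Lambda(\rho)=\inf\{\lambda_1(\Omega):\ \Omega\subset\HH^2\text{ is a simply connected domain with inradius at most }\rho\}.$$
In the model $\HH^2=\{(x,y):y>0\}$, the \emph{horodisc} with base $b\in\mathbb R$ and diameter $H>0$ is the Euclidean disc
$$D(b,H)=\{(x,y)\in\HH^2:(x-b)^2\leq y(H-y)\}.$$
We define the covering constant
\begin{equation}\label{theta}
\theta=\inf\Big\{\frac{H_1+\dots+H_N}{\ell\,\ln a}:\ \ell>0,\ a>1,\ N\in\mathbb N,\ \ [0,\ell]\times[1,a]\subset\bigcup_{j=1}^N D(b_j,H_j)\Big\}.
\end{equation}

\begin{theorem}\label{T2}
One has
$$\lim_{\rho\to\infty}e^{\rho}\Big(\Lambda(\rho)-\frac14\Big)=\frac{4\theta}{\pi},\qquad\text{where}\qquad\frac4{\pi^2}\leq\frac{4\theta}{\pi}\leq\frac{8\sqrt3}{\pi^3}.$$
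\end{theorem}

\begin{remark}
(i) Estimate \eqref{oss} follows from Cheeger's inequality and the lower bound $\coth\rho$ for the Cheeger constant. That lower bound is attained by the $\rho$-neighbourhood of a geodesic in $\HH^2$, so the same route cannot give Theorem \ref{T1}.

(ii) The asymptotically optimal domains constructed below are half-planes with vertical slits at all scales. The factor $4/\pi$ comes from the Newtonian capacity of the flat disc in $\mathbb R^3$ obtained by rotating a slit about the real axis.

(iii) We do not know a closed form for $\theta$. The bounds in Theorem \ref{T2} place the limit between $0.405$ and $0.447$. In variable curvature we determine the optimal order, but not the optimal constant. Theorem \ref{T1} requires no lower curvature bound.
\end{remark}

In higher dimensions simple connectivity is not enough, since thin spikes have small capacity. We therefore consider obstacles of a fixed size. Call a set $Z\subset\HH^n$ \emph{$\rho$-dense} if it meets every closed ball of radius $\rho$, and put $\Omega_Z=\{p\in\HH^n:d(p,Z)>1\}$, with the convention $\lambda_1(\emptyset)=\infty$.

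\begin{theorem}\label{T3}
For every $n\geq2$ there are constants $c_n,C_n,\rho_n>0$ such that:
\begin{itemize}
\item[(i)] every $\rho$-dense set $Z\subset\HH^n$ satisfies $\lambda_1(\Omega_Z)\geq\frac{(n-1)^2}{4}+c_ne^{-(n-1)\rho}$;
\item[(ii)] for $\rho\geq\rho_n$, some $\rho$-dense set satisfies $\lambda_1(\Omega_Z)\leq\frac{(n-1)^2}{4}+C_ne^{-(n-1)\rho}$.
\end{itemize}
\end{theorem}

\begin{remark}
The principle that deleting a dense set moves the edge of the spectrum by at least an exponentially small amount appears in the multiplicity bounds of Jiang, Tidor, Yao, Zhang and Zhao \cite{JTYZZ} for graphs and of Letrouit and Machado \cite{LM} for surfaces. Theorem \ref{T3} gives the exact exponent in $\HH^n$.
\end{remark}

Our proofs use three classical tools: the ground state substitution, chaining along paths as in Diaconis and Stroock \cite{DS}, and capacity estimates for small obstacles as in Rauch and Taylor \cite{RT}. The exponent comes from the fact that $\HH^n$ has a ground state whose square is harmonic, so that the overlap of the paths is controlled by the mean value property. Variable curvature is handled by uniformization; conformal methods were applied to the Euclidean problem in \cite{Ancona,BC}.

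Section \ref{S2} contains a weighted Poincar\'e inequality and the facts we need about capacity and horodiscs. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}.

\section{Preliminaries}\label{S2}

The letters $c$ and $C$ denote positive constants that depend only on the dimension. Any other dependence is shown by a subscript.

\subsection{The half-space model}
We write $p=(x(p),y(p))\in\HH^n=\mathbb R^{n-1}\times(0,\infty)$. The symbols $d$, $B(p,t)$, ${\rm d}A$, $\nabla$ and $\Delta$ refer to the hyperbolic metric, and $\partial$ denotes the Euclidean gradient. Recall that
\begin{equation}\label{dist}
\cosh d(p,q)=1+\frac{|p-q|^2}{2y(p)y(q)},\qquad \Delta y^s=s(s-n+1)y^s .
\end{equation}
Set
$${\rm d}m=y^{n-1}\dd A=\frac{{\rm d}x\dd y}{y},\qquad \|W\|^2=\int W^2\dd m,\qquad E(W)=\int|\nabla W|^2\dd m=\int|\partial W|^2\,y\dd x\dd y.$$
If $W$ is Lipschitz with compact support and $u=y^{(n-1)/2}W$, then \eqref{dist} and an integration by parts give
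\begin{equation}\label{gs}
\int u^2\dd A=\|W\|^2,\qquad \int|\nabla u|^2\dd A-\frac{(n-1)^2}{4}\int u^2\dd A=E(W).
\end{equation}
Let $V_t\leq Ce^{(n-1)t}$ be the volume of a ball of radius $t$. Since $y^{n-1}$ is harmonic, we have $m(B(q,t))=V_t\,y(q)^{n-1}$. Thus, by Fubini's theorem, every measurable $f\geq0$ satisfies
\begin{equation}\label{mv}
\int\Big(\int_{B(p,t)}f\dd A\Big){\rm d}m(p)=V_t\int f\dd m.
\end{equation}

For $T\geq1$ let $X=Te^T$ and $Q_T=[0,X]^{n-1}\times[1,e^T]$, so that $m(Q_T)=X^{n-1}T$. Given $\varepsilon\in(0,\frac14]$, let $\alpha(t)=\min\{1,t/\varepsilon,(1-t)/\varepsilon\}_+$ and $\chi_T=\alpha(T^{-1}\ln y)\prod_i\alpha(x_i/X)$. Then $\chi_T$ is supported in $Q_T$, and
\begin{equation}\label{cut}
0\leq\chi_T\leq1,\qquad|\nabla\chi_T|\leq\frac{n}{\varepsilon T},\qquad\|\chi_T\|^2\geq(1-2\varepsilon)^n\,m(Q_T).
\end{equation}

\subsection{A weighted Poincar\'e inequality}
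For $W\in C_c^\infty(\HH^n)$ let $\oW(p)$ be the mean of $W$ over $B(p,1)$ with respect to ${\rm d}A$. The Poincar\'e inequality on a ball of radius $3$ gives
\begin{equation}\label{poi}
\int_{B(p,3)}(W-\oW(p))^2\dd A+(\oW(q)-\oW(p))^2\leq C\int_{B(p,3)}|\nabla W|^2\dd A\quad\text{if }d(p,q)\leq1.
\end{equation}
Hence $\int_{B(p,1)}(W-\oW)^2\dd A\leq C\int_{B(p,3)}|\nabla W|^2\dd A$, and \eqref{mv} yields
\begin{equation}\label{smooth}
\|W-\oW\|^2\leq CE(W).
\end{equation}

\begin{proposition}\label{P1}
Let $v:\HH^n\to[0,1]$ be measurable, $J\in\mathbb N$ and $\gamma\in(0,1]$. Assume that for each $p\in\HH^n$ there are $j\in\{0,\dots,J\}$ and $z\in\HH^n$ with
$$d(p,z)\leq j\qquad\text{and}\qquad\int_{B(z,3)}v\dd A\geq\gamma e^{-(J-j)/2}.$$
Then every $W\in C_c^\infty(\HH^n)$ satisfies
$$\|W\|^2\leq C\gamma^{-1}e^{(n-1)J}\int\big(|\nabla W|^2+vW^2\big)\dd m.$$
\end{proposition}

\begin{proof}
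Put $f=|\nabla W|^2+vW^2$. Fix $p$, and take $j$ and $z$ as in the hypothesis. Since $v\leq1$, inequality \eqref{poi} gives
$$\gamma e^{-(J-j)/2}\,\oW(z)^2\leq2\int_{B(z,3)}vW^2\dd A+2\int_{B(z,3)}(W-\oW(z))^2\dd A\leq C\int_{B(p,j+3)}f\dd A.$$
Choose points $p=z_0,\dots,z_j=z$ with $d(z_i,z_{i+1})\leq1$. By \eqref{poi},
$$(\oW(z_i)-\oW(z_{i+1}))^2\leq C\int_{B(p,i+3)}f\dd A .$$
The Cauchy--Schwarz inequality with the summable weights $e^{-(J-i)/2}$ now gives
$$\oW(p)^2\leq C\gamma^{-1}\sum_{i=0}^Je^{(J-i)/2}\int_{B(p,i+3)}f\dd A.$$
Integrate this with respect to $m$ and use \eqref{mv}. Since $\sum_{i=0}^Je^{(J-i)/2}V_{i+3}\leq Ce^{(n-1)J}$, the claim follows from \eqref{smooth}.
\end{proof}

\subsection{Newtonian capacity}\label{cap}
For a compact set $\mathcal K\subset\mathbb R^3$, let $\Cp(\mathcal K)$ be the infimum of $\int_{\mathbb R^3}|\partial f|^2$ over compactly supported Lipschitz functions equal to $1$ near $\mathcal K$. We use the following classical facts, see Landkof \cite[Chapter II]{Landkof}.
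\begin{itemize}
\item[(a)] Capacity is monotone and subadditive, and it does not increase under $1$-Lipschitz maps.
\item[(b)] A ball of radius $r$ has capacity $4\pi r$. A flat disc of radius $r$ has capacity $8r$.
\item[(c)] There is a positive measure $\mu$ on $\mathcal K$ whose potential $U=\frac1{4\pi|\cdot|}*\mu$ satisfies $-{\rm div}\,\partial U=\mu$ and $\int_{\mathbb R^3}|\partial U|^2=\mu(\mathcal K)=\Cp(\mathcal K)$.
\end{itemize}
Rotation about the $x$-axis identifies a function $W$ on $\HH^2$ with an axially symmetric function on $\mathbb R^3$, whose Dirichlet integral is $2\pi E(W)$.

\subsection{Coverings by horodiscs}
Let $n=2$. The ball $B(z,t)$ is the Euclidean disc with vertical diameter $\{x(z)\}\times(e^{-t}y(z),e^ty(z))$, so
\begin{equation}\label{ball}
\overline{B(z,t)}\subset D(x(z),e^ty(z)).
\end{equation}
The closed $t$-neighbourhood of $D(b,H)$ is $D(b,e^tH)$. Integrating $2\sqrt{y(H-y)}/y$, we find
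\begin{equation}\label{area}
m(D(b,H))=\pi H,\qquad m\big(D(b,H)\cap\{y\leq\delta H\}\big)\leq4\sqrt\delta\,H.
\end{equation}
The maps $(x,y)\mapsto(tx+b,ty)$, $t>0$, are isometries, and they multiply $m$, $E$ and the diameters of horodiscs by $t$. Therefore, by \eqref{theta}, any finite family of horodiscs covering a compact axis-parallel rectangle $Q\subset\HH^2$ has total diameter at least $\theta\,m(Q)$.

\begin{proposition}\label{P2}
One has $1/\pi\leq\theta\leq2\sqrt3/\pi^2$.
\end{proposition}

\begin{proof}
The lower bound follows from \eqref{area}. For the upper bound we use the classical modular covering. The standard fundamental domain of ${\rm SL}_2(\mathbb Z)$ lies in $\{y\geq\sqrt3/2\}$. Hence this set and the horodiscs $D(k/q,\,2/(\sqrt3q^2))$, where $k/q$ runs over the reduced fractions, cover $\HH^2$. Those meeting $[0,1]\times[e^{-T},\frac12]$ have $0\leq k\leq q\leq2e^{T/2}$. Euler's function satisfies $\sum_{q\leq t}\varphi(q)q^{-2}=6\pi^{-2}\ln t+O(1)$, so their total diameter is at most $2\sqrt3\,T/\pi^2+O(1)$. Let $T\to\infty$.
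\end{proof}

We also need a version of the covering inequality for functions.

\begin{proposition}\label{P3}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. Let $D_j=D(b_j,H_j)$ be finitely many horodiscs, let $P_j\subset D_j$ be disjoint Borel sets, and let $F=\sum_jc_j\mathbf 1_{P_j}$ with $c_j\in\mathbb R$. Then every $W\in C_c^\infty(\HH^2)$ satisfies
$$\sqrt\theta\,\|W\|\leq(1+\varepsilon)\Big(\sum_jH_jc_j^2\Big)^{1/2}+C_\varepsilon\big(\|W-F\|+E(W)^{1/2}\big).$$
\end{proposition}

\begin{proof}
Write $\Sigma=(\sum_jH_jc_j^2)^{1/2}$, and let $\tau_j=(b_j,H_j)$ be the top of $D_j$. Fix $\eta,\delta\in(0,1)$ and put $T=(1+\ln\frac1\delta)/\delta$.

\emph{Step 1: a tiling.} For $(s,t)\in[0,1]^2$ put $Y_k=e^{(k+s)T}$ and tile $\HH^2$ by the rectangles
$$[(i+t)TY_k,(i+1+t)TY_k)\times[Y_{k-1},Y_k),\qquad i,k\in\mathbb Z.$$
Let $P_j'$ be the part of $P_j$ that lies in the same tile as $\tau_j$, and put $F'=\sum_jc_j\mathbf 1_{P'_j}$. Choose $(s,t)$ uniformly at random. A point of $D_j\cap\{y\geq\delta H_j\}$ lies in a different row from $\tau_j$ with probability at most $T^{-1}\ln\frac1\delta$. It lies in the same row but in a different tile with probability at most $T^{-1}$. By \eqref{area}, the expectation of $m(P_j\setminus P_j')$ is therefore at most $(4\sqrt\delta+\pi\delta)H_j$. Thus we can fix $(s,t)$ so that
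\begin{equation}\label{FF}
\|F-F'\|\leq3\delta^{1/4}\Sigma.
\end{equation}
Let $w$ be the function equal on each tile $Q$ to the $m$-mean $w_Q$ of $W$ over $Q$. The tiles are images of $[0,T)\times[e^{-T},1)$ under the isometries above, so the Poincar\'e inequality gives
\begin{equation}\label{Ww}
\|W-w\|^2\leq C_\delta E(W).
\end{equation}

\emph{Step 2: completing a cover of a tile.} Fix a tile $Q$, and set
$$I=\{j:\tau_j\in Q,\ |c_j|\geq(1-\eta)|w_Q|\},\qquad G=\bigcup_{j\in I}D_j .$$
On $Q\setminus G$ we have $|F'|\leq(1-\eta)|w_Q|$, and hence $|w-F'|\geq\eta|w_Q|$. Take a maximal $\eta$-separated subset $\{p_i\}$ of $\{p\in\overline Q:d(p,G)>\eta\}$. The sets $B(p_i,\eta/2)\cap Q$ are disjoint, lie in $Q\setminus G$, and have $m$-measure at least $c_\eta\,y(p_i)$. By \eqref{ball}, the horodiscs $D(b_j,e^\eta H_j)$, $j\in I$, together with the horodiscs $D(x(p_i),e^\eta y(p_i))$, cover $\overline Q$. Consequently
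$$\theta\,m(Q)\leq e^\eta\sum_{j\in I}H_j+C_\eta\,m(Q\setminus G).$$

\emph{Step 3: summation.} Multiplying by $w_Q^2$ and summing over the tiles, we obtain
$$\theta\|w\|^2\leq e^\eta(1-\eta)^{-2}\Sigma^2+C_\eta\|w-F'\|^2.$$
Take square roots and insert \eqref{FF} and \eqref{Ww}. The claim follows if we choose first $\eta$ and then $\delta$ small enough in terms of $\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

The inradius gives information about the conformal factor only along curves. The next estimate converts it into information about area integrals.

\begin{proposition}\label{P4}
Let $v\geq0$ be a smooth function on $\HH^2$ with $\Delta v\leq2v$. Then, for every $z\in\HH^2$,
$$\int_0^1\max_{d(p,z)=s}v(p)\dd s\leq C\int_{B(z,3)}v\dd A.$$
\end{proposition}

\begin{proof}
Let $\chi\geq0$ be a fixed smooth radial cutoff, supported in $B(z,3)$ and equal to $1$ on $B(z,2)$. Put $I=\int_{B(z,3)}v\dd A$ and $\omega=2v-\Delta v\geq0$. Then
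$$\int\chi\omega\dd A=\int v(2\chi-\Delta\chi)\dd A\leq CI.$$
The Green function of $\HH^2$ with pole $p$ is $G_p=\mathcal G(d(p,\cdot))$, where $\mathcal G(t)=\frac1{2\pi}\ln\coth\frac t2$ is positive, decreasing and integrable on $(0,\infty)$. If $d(p,z)=s\leq1$, then Green's formula for $\chi v$ gives
\begin{align*}
v(p)&=-\int G_p\,\chi\Delta v\dd A+\int v\,(2\langle\nabla G_p,\nabla\chi\rangle+G_p\Delta\chi)\dd A\\
&\leq\int\mathcal G(|s-d(z,q)|)\,\chi(q)\omega(q)\dd A(q)+CI.
\end{align*}
The last expression depends on $p$ only through $s$. Integrating it over $s\in(0,1)$ proves the claim.
\end{proof}

By scaling we may assume that $\kappa=1$.

\subsection{The simply connected case}
Ahlfors' lemma \cite{Ahlfors} states that a smooth conformal metric on a disc with $K\leq-1$ is bounded above by the complete conformal metric of curvature $-1$. Applied to large discs, it shows that $M$ is not conformal to $\mathbb C$. By the Gauss--Bonnet theorem, $M$ is not a sphere. The uniformization theorem therefore allows us to take $M=\HH^2$ and $g=\sigma^2g_{\HH^2}$, and Ahlfors' lemma gives $0<\sigma\leq1$.

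The curvature bound reads $\Delta\ln\sigma\geq\sigma^2-1$. Hence $v=1-\sigma\in[0,1)$ satisfies
$$\Delta v\leq-\sigma\Delta\ln\sigma\leq\sigma(1+\sigma)v\leq2v.$$

We check the hypothesis of Proposition \ref{P1} with $J=\lceil\rho\rceil+2$. Given $p$, take a path from $p$ that has $g$-length less than $\rho+1$ and leaves every compact set. Put $z_0=p$, and let $z_{j+1}$ be the first point of the path after $z_j$ at hyperbolic distance $1$ from $z_j$. Then $d(p,z_j)\leq j$. The arc from $z_j$ to $z_{j+1}$ crosses every hyperbolic circle about $z_j$ of radius $s<1$. By Proposition \ref{P4}, its $g$-length is at least
$$\int_0^1\Big(1-\max_{d(q,z_j)=s}v(q)\Big){\rm d}s\geq1-C\int_{B(z_j,3)}v\dd A.$$
Summing over the first $J$ arcs, we get
$$C\sum_{j=0}^{J-1}\int_{B(z_j,3)}v\dd A\geq J-\rho-1\geq1.$$
Since $\sum_{j<J}e^{-(J-j)/2}<2$, some $j$ satisfies $\int_{B(z_j,3)}v\dd A\geq\gamma e^{-(J-j)/2}$, where $\gamma\in(0,1]$ is universal.

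Now let $u=y^{1/2}W\in C_c^\infty(M)$. The Dirichlet integral is conformally invariant, and $1-\sigma^2\geq v$. Thus \eqref{gs} and Proposition \ref{P1} give
$$\int_M\Big(|\nabla u|_g^2-\frac14u^2\Big){\rm d}v_g=E(W)+\frac14\int(1-\sigma^2)W^2\dd m\geq ce^{-\rho}\|W\|^2\geq ce^{-\rho}\int_Mu^2\dd v_g.$$

\subsection{The infinite cyclic case}
The universal cover $\widetilde M$ has inradius at most $\rho$, because a path that leaves every compact set lifts to such a path. It therefore suffices to recall why $\lambda_1(\widetilde M)\leq\lambda_1(M)$. Take a smooth function $\tau$ on $\widetilde M$ that increases by $1$ under a generator of the deck group, and take $0\neq\phi\in C_c^\infty(\mathbb R)$. If $\tilde u$ is the lift of $0\neq u\in C_c^\infty(M)$, then $\phi(\tau/T)\tilde u$ has compact support, and its Rayleigh quotient tends to that of $u$ as $T\to\infty$. \hfill$\square$

\section{Proof of Theorem \ref{T2}}\label{S4}

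The bounds on $\theta$ were proved in Proposition \ref{P2}, so it remains to compute the limit. Throughout this section $n=2$ and $\rho\to\infty$.

\subsection{The lower bound}
Let $\Omega\subset\HH^2$ be a simply connected domain with inradius at most $\rho$. Put $\Omega^c=\HH^2\setminus\Omega$ and let $0\neq W\in C_c^\infty(\Omega)$. By \eqref{gs}, we have to prove that
\begin{equation}\label{goal}
\theta\|W\|^2\leq\Big(\frac\pi4+o(1)\Big)e^\rho E(W).
\end{equation}
All error terms in this subsection are uniform in $\Omega$ and $W$. Set
$$S=\sqrt\rho,\qquad R=e^{S/4},\qquad z^+=\Big(x(z),\frac R3\,y(z)\Big),\qquad c_z=\oW(z^+).$$

\begin{proposition}\label{P5}
For every $z\in\Omega^c$,
$$y(z)\,c_z^2\leq\Big(\frac\pi4+o(1)\Big)\int_{B(z,S)}|\nabla W|^2\dd m.$$
\end{proposition}

\begin{proof}
We may assume that $z=(0,1)$. Denote the integral on the right by $\mathcal E$, and put $\eta=R^{-1/4}$. Let $\mathcal K\subset\mathbb R^3$ be obtained by rotating $\Omega^c\cap\{|p-z|\leq1-\eta\}$ about the $x$-axis.

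We first bound $\Cp(\mathcal K)$ from below. Write the points of $\mathcal K$ as $(p,\vartheta)$, where $\vartheta$ is the angle of rotation, and let $r(p)=1-|p-z|$. Since $0<r(p)\leq y(p)$,
\begin{align*}
|r(p)e^{i\vartheta}-r(p')e^{i\vartheta'}|^2&=(r(p)-r(p'))^2+4r(p)r(p')\sin^2\tfrac{\vartheta-\vartheta'}2\\
&\leq|p-p'|^2+4y(p)y(p')\sin^2\tfrac{\vartheta-\vartheta'}2 .
\end{align*}
The last expression is the squared distance in $\mathbb R^3$, so the map $(p,\vartheta)\mapsto r(p)e^{i\vartheta}$ is $1$-Lipschitz. Every Euclidean circle about $z$ of radius less than $1$ meets $\Omega^c$, because $\Omega$ is simply connected and $z\notin\Omega$. The image of $\mathcal K$ is therefore the whole flat annulus $\{\eta\leq r\leq1\}$. Also, $\mathcal K$ lies in a ball of radius $2$. By \S\ref{cap},
\begin{equation}\label{capK}
8(1-\eta)\leq\Cp(\mathcal K)\leq8\pi.
\end{equation}

Next we localize. By \eqref{dist}, the rectangle $Q=[-R,R]\times[R^{-1},R]$ lies in $B(z,S)$ when $R\geq3$. Its upper part $Q'=[-R,R]\times[R/9,R]$ contains $B(z^+,1)$, so scaling and the Poincar\'e inequality give $\int_{Q'}(W-c_z)^2\dd m\leq C\mathcal E$. On each vertical segment of $Q$,
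$$(W(x,y)-W(x,y'))^2\leq2\ln R\int_{1/R}^R|\partial W(x,t)|^2\,t\dd t.$$
Averaging over $y'\in[R/9,R]$ and integrating over $Q$, we obtain
\begin{equation}\label{PQ}
\int_Q(W-c_z)^2\dd m\leq C(\ln R)^2\mathcal E.
\end{equation}

Take a smooth cutoff $\chi=\chi_1(x/R,y/R)\chi_2(Ry)$, where $\chi_1$ and $\chi_2$ are fixed functions with values in $[0,1]$, such that $\chi$ is supported in $Q$ and equals $1$ on $[-R/2,R/2]\times[2/R,R/2]$. Let $\mu$ and $U$ be as in \S\ref{cap}(c). By \eqref{capK}, $|\partial U|\leq2\,{\rm dist}(\cdot,\mathcal K)^{-2}$. Thus $|\partial U|\leq CR^{-2}$ where the first factor of $\chi$ varies, and $|\partial U|\leq C\eta^{-2}(1+x^2)^{-1}$ for $y\leq2/R$, where the second factor varies. It follows that
\begin{equation}\label{err}
\int_Q|\partial\chi|^2|\partial U|^2y^3\dd x\dd y\leq C(R^{-1}+\eta^{-4}R^{-2})\leq CR^{-1}.
\end{equation}
On $\mathcal K$ we have $\chi=1$ and $W=0$. Hence, by the Cauchy--Schwarz inequality, \eqref{PQ} and \eqref{err},
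\begin{align*}
|c_z|\,\Cp(\mathcal K)&=\Big|\int\chi(W-c_z)\dd\mu\Big|=\Big|\int_{\mathbb R^3}\big(\chi\,\partial W+(W-c_z)\,\partial\chi\big)\cdot\partial U\Big|\\
&\leq\big(2\pi\mathcal E\,\Cp(\mathcal K)\big)^{1/2}+C(\ln R)R^{-1/2}\mathcal E^{1/2}.
\end{align*}
Dividing by $\Cp(\mathcal K)$ and using \eqref{capK} completes the proof.
\end{proof}

\emph{Step 1: selecting points of the complement.} Let $K_0$ be the compact set of points of $\Omega^c$ at distance at most $\rho$ from ${\rm supp}\,W$. Repeatedly choose a point of $K_0$ with the largest $y$-coordinate among those at distance at least $2S$ from all the points already chosen. This produces a finite set $Z$. The balls $B(z,S)$, $z\in Z$, are disjoint. Hence, with $H_z=e^\rho y(z)$, Proposition \ref{P5} gives
\begin{equation}\label{A}
\sum_{z\in Z}H_zc_z^2\leq\Big(\frac\pi4+o(1)\Big)e^\rho E(W).
\end{equation}

For every $z'\in K_0$ there is $z\in Z$ with $d(z,z')<2S$ and $y(z')\leq y(z)$, namely the first chosen point at distance less than $2S$ from $z'$. In particular $|x(z')-x(z)|\leq e^{2S}y(z)$. Each point of ${\rm supp}\,W$ is at distance at most $\rho$ from some $z'\in K_0$. By \eqref{ball}, we can therefore partition ${\rm supp}\,W$ into Borel sets $P_z$, $z\in Z$, such that
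\begin{equation}\label{cell}
P_z\subset B(z,\rho+2S)\cap\bigcup_{|b-x(z)|\leq e^{2S}y(z)}D(b,H_z).
\end{equation}
Put $D_z=D(x(z),H_z)$. Each horizontal slice of $P_z\setminus D_z$ has length at most $2e^{2S}y(z)$, so
\begin{equation}\label{B}
m(P_z\setminus D_z)\leq C\rho e^{2S}y(z)=o(1)H_z.
\end{equation}

\emph{Step 2: comparison with a step function.} We claim that
\begin{equation}\label{C}
\sum_{z\in Z}\int_{P_z}(W-c_z)^2\dd m\leq o(1)\,e^\rho E(W).
\end{equation}
For $p\in P_z$, the geodesic segment from $z^+$ to $p$ has length at most $2\rho$. Let $\mathcal T(p)$ be its $3$-neighbourhood. Applying \eqref{poi} along the segment gives
\begin{equation}\label{tube}
(\oW(p)-c_z)^2\leq C\rho^2\int_{\mathcal T(p)}|\nabla W|^2\dd A.
\end{equation}

Fix $q\in\HH^2$. We estimate the $m$-measure of the set of $p\in{\rm supp}\,W$ with $q\in\mathcal T(p)$. Every such $p$ satisfies $|\ln(y(p)/y(q))|\leq2\rho+3$, and the corresponding segment contains a point $q'$ with $d(q,q')\leq3$. Geodesics are vertical lines or semicircles. Moving downwards along the segment from $q'$, we therefore reach an endpoint $q''$ with $y(q'')\leq y(q')$ and $|x(q'')-x(q')|\leq y(q')$. Thus
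$$y(q'')\leq Cy(q),\qquad|x(q'')-x(q)|\leq Cy(q).$$
There are two cases.
\begin{itemize}
\item If $q''=p$, then $p$ lies in a rectangle that depends only on $q$ and has $m$-measure at most $C\rho\,y(q)$.
\item If $q''=z^+$, then $y(z)\leq Cy(q)/R$. By \eqref{cell}, $p$ lies within horizontal distance $Ce^{2S}y(q)$ of $D(x(q),Ce^\rho y(q)/R)$. By \eqref{area} and the bound on $\ln(y(p)/y(q))$, these points form a set of $m$-measure at most $C(e^\rho/R+\rho e^{2S})y(q)$.
\end{itemize}
Now integrate \eqref{tube} with respect to ${\rm d}m(p)$ and apply Fubini's theorem. Since $y\dd A={\rm d}m$, we get
$$\sum_{z\in Z}\int_{P_z}(\oW-c_z)^2\dd m\leq C\rho^2\big(e^{\rho-\sqrt\rho/4}+\rho e^{2\sqrt\rho}\big)E(W).$$
Together with \eqref{smooth}, this proves \eqref{C}.

\emph{Step 3: conclusion.} Let $F=\sum_zc_z\mathbf 1_{P_z\cap D_z}$. By \eqref{A}, \eqref{B} and \eqref{C}, we have $\|W-F\|^2\leq o(1)e^\rho E(W)$. Proposition \ref{P3} and \eqref{A} then give, for each fixed $\varepsilon>0$,
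$$\sqrt\theta\,\|W\|\leq\Big((1+\varepsilon)\frac{\sqrt\pi}{2}+o(1)\Big)e^{\rho/2}E(W)^{1/2}.$$
Since $\varepsilon$ is arbitrary, \eqref{goal} follows.

\subsection{The upper bound}
Fix $\varepsilon\in(0,\frac14]$. Choose a cover of a rectangle $Q=[0,\ell]\times[1,a]$ by horodiscs $D(b_j,H_j)$, $1\leq j\leq N$, with
$$\sum_jH_j<(\theta+\varepsilon)\,\ell\ln a.$$
After a small perturbation, the interiors of the horodiscs cover $Q$, and $d_0=\min_j{\rm dist}(b_j,\ell\mathbb Z)$ is positive.

By \S\ref{cap}(b), truncation and averaging over rotations, there are $L>1$ and a Lipschitz function $f:\mathbb R\times[0,\infty)\to[0,1]$ with
$$f=0\ \text{ near }\{0\}\times[0,1],\qquad f(p)=1\ \text{ for }|p|\geq L,\qquad E(f)\leq\frac4\pi+\varepsilon.$$
These objects stay fixed as $\rho\to\infty$, and the error terms below may depend on them.

\emph{Step 1: the domain.} For $i,k\in\mathbb Z$ and $1\leq j\leq N$, consider the slit $\{b\}\times(0,h]$ with
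$$b=a^k(b_j+i\ell),\qquad h=a^ke^{-\rho}H_j.$$
Let $\Omega$ be the complement of all these slits in $\HH^2$. Attach to each slit the half-disc $\{|p-(b,0)|\leq Lh\}$. For large $\rho$ we have $Lh\leq a^kd_0/2$, so this half-disc lies in
\begin{equation}\label{loc}
\{|x|\geq a^kd_0/2,\ \ y\leq a^kd_0/2\}.
\end{equation}
Hence the half-discs form a locally finite family in $\HH^2$, and the slits over any bounded interval have bounded heights. The set $\Omega$ is open, and upward translation moves any compact subset of $\Omega$, within $\Omega$, into a rectangle contained in $\Omega$. Thus $\Omega$ is connected and simply connected.

As $\rho\to\infty$, the balls $B((b_j,e^{-\rho}H_j),\rho)$ increase to the interiors of the horodiscs $D(b_j,H_j)$. They therefore cover $Q$ when $\rho$ is large. The isometric copies $a^k(Q+(i\ell,0))$ of $Q$ cover $\HH^2$, so every point is within distance $\rho$ of the tip of a slit. Hence $\Omega$ has inradius at most $\rho$.

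\emph{Step 2: the test function.} Let $\Phi(x,y)$ be the minimum of $f((x-b)/h,y/h)$ over all slits. Put $T=e^{3\rho/4}$ and $W=\chi_T\Phi$, with $\chi_T$, $Q_T$ and $X=Te^T$ as in \eqref{cut}. Then $W$ is Lipschitz with compact support in $\Omega$.

Let $\sum'$ denote summation over the slits whose half-discs meet $Q_T$. By \eqref{loc}, these slits satisfy $1\leq a^kd_0/2\leq X$. For each $k$ and $j$ there are at most $X/(a^k\ell)+2$ of them. Since $m(Q_T)=XT$,
$${\sum}'h\leq e^{-\rho}\Big(\frac{X\ln X}{\ell\ln a}+O(X)\Big)\sum_jH_j\leq(\theta+\varepsilon+o(1))\,e^{-\rho}m(Q_T).$$
The function $f((x-b)/h,y/h)$ has energy $hE(f)$, so $\int_{Q_T}|\nabla\Phi|^2\dd m\leq E(f)\sum'h$. Also, $E(\chi_T)=O(T^{-2})\,m(Q_T)=o(e^{-\rho})\,m(Q_T)$ by \eqref{cut}. The triangle inequality gives
$$E(W)\leq\Big(\Big(\frac4\pi+\varepsilon\Big)(\theta+\varepsilon)+o(1)\Big)e^{-\rho}m(Q_T).$$
Finally,
$$m(Q_T\cap\{\Phi\neq1\})\leq2LT\,{\sum}'h=O(e^{-\rho/4})\,m(Q_T),$$
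so $\|W\|^2\geq((1-2\varepsilon)^2-o(1))\,m(Q_T)$. By \eqref{gs},
$$\limsup_{\rho\to\infty}e^\rho\Big(\Lambda(\rho)-\frac14\Big)\leq\frac{(4/\pi+\varepsilon)(\theta+\varepsilon)}{(1-2\varepsilon)^2}.$$
Letting $\varepsilon\to0$ completes the proof. \hfill$\square$

\section{Proof of Theorem \ref{T3}}\label{S5}

(i) Let $v$ be the indicator function of $\HH^n\setminus\Omega_Z$. The hypothesis of Proposition \ref{P1} holds with $j=J=\lceil\rho\rceil$ and $\gamma=\min\{1,V_1\}$. For $W\in C_c^\infty(\Omega_Z)$ we have $vW^2=0$, so $\|W\|^2\leq Ce^{(n-1)\rho}E(W)$. The claim follows from \eqref{gs}.

(ii) Put $h=(n+6)e^{-\rho}$, and assume that $\rho$ is so large that $h\leq1$. Let
$$Z=\{(2^ki,2^kh):\ k\in\mathbb Z,\ i\in\mathbb Z^{n-1}\}.$$
If $2^k\leq y(p)<2^{k+1}$, then some $z=(2^ki,2^kh)$ satisfies $|p-z|^2\leq(n+4)4^k$. By \eqref{dist}, $e^{d(p,z)}\leq2+(n+4)/h\leq e^\rho$. Thus $Z$ is $\rho$-dense.

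Take $T\geq e^3/h$ and $\varepsilon=\frac14$ in \eqref{cut}, and put
$$W=\chi_T\min\{1,(d(\cdot,Z)-2)_+\}.$$
This function has compact support in $\Omega_Z$, and it equals $\chi_T$ outside the balls $B(z,3)$, $z\in Z$. If such a ball meets $Q_T$, then $e^{-3}\leq2^kh\leq e^{T+3}$. This leaves at most $CT$ values of $k$, all with $2^k\leq X$. For each of them, at most $C(X/2^k)^{n-1}$ balls meet $Q_T$, and each ball has $m$-measure $V_3(2^kh)^{n-1}$. The total measure of these balls is therefore at most $Ch^{n-1}m(Q_T)$. It follows that
$$E(W)\leq C(T^{-2}+h^{n-1})\,m(Q_T),\qquad\|W\|^2\geq(2^{-n}-Ch^{n-1})\,m(Q_T).$$
For large $\rho$, letting $T\to\infty$ and using \eqref{gs} gives $\lambda_1(\Omega_Z)\leq\frac{(n-1)^2}{4}+Ce^{-(n-1)\rho}$. \hfill$\square$

\end{document}
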